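\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,lmodern}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
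\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}

\title{Ruled surfaces and the Picard number\\ of 2-Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every known 2-Fano manifold has Picard number one. In this paper, we prove
that this holds for all 2-Fano manifolds in two classes of varieties. First, a
smooth projective toroidal spherical variety with positive second Chern
character is a flag variety of Picard number one. This applies to wonderful
varieties and to regular compactifications of reductive groups and symmetric
spaces. For tori, it is the conjecture of Sano, Sato and Suyama. Second, a
2-Fano complete intersection in an arbitrary flag variety has Picard number
one. The proofs use the logarithmic moment map, Grothendieck's connectedness
theorem, and a bend-and-break argument for Hirzebruch surfaces.
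\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{Fano manifold} is a projective manifold whose first Chern class is
ample. Such manifolds are covered by rational curves \cite{Mor79}. They are in
fact rationally connected, so their families over curves have sections
\cite{GHS03}. In search of an analogue for families over surfaces, de Jong and
Starr \cite{dJS06,dJS07} studied the positivity of the second Chern character.
For a projective manifold $X$ of dimension at least $2$, we write
$\ch_2(X)>0$ if
\[
  \ch_2(T_X)\cdot S>0\quad\text{for every surface } S\subset X,
\]
and we call $X$ \emph{2-Fano} if it is also Fano.

Few examples are known. There are classifications for manifolds of high index
\cite{AC13}, and for homogeneous \cite{ABC22} and horospherical \cite{AC24}
varieties of Picard number one. The standard ways of raising the Picard number,
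such as products and projective bundles, never give 2-Fano manifolds
\cite{dJS06}. So the classification problem begins with the following
question.

\begin{question}\label{question}
Does every 2-Fano manifold have Picard number one?
\end{question}

For toric varieties, Sano, Sato and Suyama conjectured that the answer is yes,
and checked it up to dimension $8$ \cite{SSS20}. The case of Picard number at
most $3$ is treated in \cite{SS20}. Araujo, Beheshti, Castravet, Jabbusch,
Makarova, Mazzon and Viswanathan approached the conjecture through the least
$m\geq1$ such that a dense open subset of $X$ is a $\PP^m$-bundle. They proved
it for $m=1$ and $m\geq\dim X-2$ in \cite{ABC23}, and for $m=2$ in
\cite{ABC26}.

In this paper, we replace the torus by an arbitrary connected reductive group
$G$. A normal $G$-variety is \emph{spherical} if a Borel subgroup has a dense
orbit. It is \emph{toroidal} if, moreover, every Borel-stable prime divisor
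containing a $G$-orbit is $G$-stable.

\begin{theorem}\label{thm:toroidal}
Let $X$ be a smooth projective toroidal spherical variety with $\ch_2(X)>0$.
Then $X$ is a flag variety of Picard number one.
\end{theorem}

We do not assume that $X$ is Fano, and the group acting transitively may be
larger than $G$. The theorem reduces the toroidal case to the homogeneous case
studied in \cite{ABC22}.

\begin{corollary}
Question~\ref{question} has a positive answer for toric manifolds, for
wonderful varieties, and for regular compactifications of reductive groups and
of symmetric spaces. In particular, projective spaces are the only toric
2-Fano manifolds.
\end{corollary}

Our second result requires no group action on $X$. By a \emph{flag bundle} we
mean a bundle with fiber $G/P$ associated with a principal $G$-bundle, where
$P\subset G$ is parabolic.

\begin{theorem}\label{thm:ci}
Let $Z\to B$ be a flag bundle over a projective manifold. Let $X\subset Z$ be
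a smooth complete intersection of nef divisors which dominates $B$, with
$\dim X>\dim B$. If $X$ is 2-Fano, then $\rho(X)=1$. Moreover, $B$ is a point
and $X$ is a complete intersection in a flag variety of Picard number one.
\end{theorem}

Effective divisors on a flag variety are nef. Hence Theorem~\ref{thm:ci}
answers Question~\ref{question} for every smooth complete intersection in
every flag variety, with no assumption of ampleness or generality on the
equations. We do not answer the question for arbitrary 2-Fano manifolds, nor
for spherical varieties that are not toroidal.

Both proofs use the following general obstruction. The terminology is recalled
in Section~\ref{sec:background}.

\begin{theorem}\label{thm:obstruction}
Let $X$ be a rationally connected projective manifold with $\ch_2(X)>0$ and
$\rho(X)\geq2$. Let $C$ be an unsplit class, and assume that some irreducible
component of $\overline M_{0,1}(X,C)$ dominates $X$ with connected general
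fiber. Then there is a morphism $f\colon S\to X$ from a Hirzebruch surface,
sending the fibers to curves of class $C$, such that $f^*\Omega_X$ contains an
ample invertible subsheaf.
\end{theorem}

The proof of Theorem~\ref{thm:toroidal} has three steps.
\begin{itemize}
\item[] {\bf Step 1.} Treat toric manifolds. As in \cite{ABC23,ABC26}, we look
for a ruled surface coming from an open $\PP^m$-bundle. We control its
degenerate fibers by the Hodge index theorem, so no birational modification of
the manifold is needed.
\item[] {\bf Step 2.} Show that a toroidal variety $X$ of rank $r$ contains a
toric manifold $Y$ of dimension $r$ with $\ch_2(X)|_Y=\ch_2(Y)$. These
subvarieties were found by Knop \cite{Kno94} as fibers of the logarithmic
moment map. What we add is the identity of Chern characters.
\item[] {\bf Step 3.} Deduce that $X\cong\PP^r$ if $r\geq2$, and apply
Theorem~\ref{thm:obstruction} if $r\leq1$.
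\end{itemize}
For Theorem~\ref{thm:ci}, the main point is to show that the minimal rational
curves are lines.

The paper is arranged in the following way. Section~\ref{sec:background}
collects the results that we quote. Theorem~\ref{thm:obstruction} is proved in
Section~\ref{sec:obstruction}. Sections~\ref{sec:toric}--\ref{sec:end} carry
out the three steps, and Section~\ref{sec:ci} deals with complete
intersections. Section~\ref{sec:appendix} explains where the method stops.

\paragraph{Notation and conventions.}
The ground field is $\CC$. A \emph{flag variety} is any projective rational
homogeneous space. If $f\colon S\to X$ is a morphism from a projective
surface, then $\ch_2(X)\cdot S$ is the degree of $f^*\ch_2(T_X)$, and we often
omit $f^*$ from divisors. We use the Hodge index theorem in the following form:
on a normal projective surface fibered over a curve, with general fiber $F$,
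\begin{equation}\label{eq:hodge}
  E\cdot F=0\quad\Longrightarrow\quad E^2\leq0
  \qquad\text{for every Cartier divisor } E.
\end{equation}

\section{Background on rational curves and toroidal varieties}
\label{sec:background}

\subsection{Unsplit classes}

We refer to \cite{Kol96} for rational curves. Let $X$ be a projective
manifold.

\begin{definition}
The class $C\in N_1(X)$ of a rational curve is \emph{unsplit} if it is not a
sum of two or more classes of rational curves.
\end{definition}

Let $C$ be unsplit. A $1$-pointed stable map of genus $0$ and class $C$ has
domain $\PP^1$ and is birational onto its image. So
$U=\overline M_{0,1}(X,C)$ is a projective fine moduli space. It carries a
$\PP^1$-bundle $\pi\colon\mathcal U\to U$ with a section, and a morphism
$\mu\colon\mathcal U\to X$. Restricting $\mu$ to the section gives the
evaluation morphism $U\to X$.

Let $H_x$ be a connected component of the fiber of $U\to X$ over a general
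point $x$. It is smooth of dimension $d=-K_X\cdot C-2$. By
\cite[Proposition~1.3]{AC12}, there is an ample divisor $L_x$ on $H_x$ such
that
\begin{equation}\label{eq:AC}
  -K_{H_x}\equiv\pi_*\mu^*\ch_2(X)|_{H_x}+\tfrac d2\,L_x .
\end{equation}
If $\ch_2(X)>0$, the first summand is nef. Then $H_x$ is a point or a Fano
manifold, and so it is rationally connected.

\subsection{Toroidal varieties}

Let $X$ be a smooth projective toroidal spherical $G$-variety of dimension $n$
and rank $r$. Let $D=\sum D_i$ be the complement of the open orbit, let $\fg$
be the Lie algebra of $G$, and set $\cT=T_X(-\log D)$. We need four standard
facts.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The divisor $D$ has simple normal crossings, and the action
map $\fg\otimes\cO_X\to\cT$ is surjective. The $G$-orbits are the strata of
$D$, and the closed ones have codimension $r$
(\cite{BB96}, \cite[\S29]{Tim11}).
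\item\label{T2} The variety $X$ is described by a unimodular fan in $\RR^r$,
whose support is a convex cone of dimension $r$. The rays correspond to the
$D_i$, and a set of rays spans a cone if and only if the corresponding
divisors meet. If the support is $\RR^r$, then $X$ is a bundle over a flag
variety, and its fiber is the toric manifold with that fan
\cite[\S\S28--29]{Tim11}.
\item\label{T3} The closure $M$ of the image of the moment map
$T^*X\to\fg^*$ has dimension $2n-r$, and a general $G$-orbit in $M$ has
dimension $2n-2r$ (\cite[Satz~7.1]{Kno90}, \cite[\S8]{Tim11}).
\item\label{T4} $H^1(X,\cT)=0$ \cite[Theorem~4.1]{Kno94}.
\end{enumerate}
The exact sequence
\begin{equation}\label{eq:logseq}
  0\longrightarrow\cT\longrightarrow T_X\longrightarrow
  \bigoplus_i\cO_{D_i}(D_i)\longrightarrow0
\end{equation}
gives
\begin{equation}\label{eq:logch}
  \ch_2(X)=\ch_2(\cT)+\tfrac12\sum_iD_i^2 .
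\end{equation}
If $X$ is toric, then $\cT$ is trivial and the first term vanishes.

\section{The general obstruction}\label{sec:obstruction}

In this section, we prove Theorem~\ref{thm:obstruction}. The idea of applying
bend-and-break on a space of rational curves, with $\ch_2$ governing the
dimension count, comes from \cite{dJS07}. We apply it to ruled surfaces while
keeping the negative section and one fiber fixed.

\begin{proposition}\label{prop:bb}
Let $X$ be a projective manifold, $A$ an ample divisor, and $C$ an unsplit
class with $e=-K_X\cdot C\geq2$. Consider the morphisms $f\colon S\to X$ from
Hirzebruch surfaces such that the fibers have class $C$ and
$f_*\colon N_1(S)\to N_1(X)$ is injective. Suppose that $f$ minimizes
$A^2\cdot S$ among them. Then $\ch_2(X)\cdot S\leq0$, or $f^*\Omega_X$
contains an ample invertible subsheaf.
\end{proposition}

\begin{proof}
Suppose that neither conclusion holds. Let $\sigma\subset S$ be a section with
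$\sigma^2=-k\leq0$, and let $F$ be the fiber over $0\in\PP^1$. Then
$-K_S=2\sigma+(k+2)F$. Set $V=f^*T_X(-\sigma-F)$. Since
$\chi(\cO_S(-\sigma-F))=0$, Riemann--Roch gives
\[
  \chi(V)=\ch_2(X)\cdot S-K_X\cdot\big(-\sigma-F-\tfrac12K_S\big)
         =\ch_2(X)\cdot S+\tfrac{ek}{2}>k .
\]
By Serre duality, $H^2(S,V)$ is dual to
$\Hom\big(\cO_S(\sigma+(k+1)F),f^*\Omega_X\big)$. This group vanishes, because
$\sigma+(k+1)F$ is ample. Hence $h^0(V)-h^1(V)>k$. By
\cite[Proposition~3]{Mor79}, the scheme of morphisms $f'\colon S\to X$ that
agree with $f$ on $\sigma\cup F$ has dimension greater than $k$ at $f$.

Let $U=\overline M_{0,1}(X,C)$, and let $U_\sigma\to\sigma$ be the base change
of $U\to X$ by $f|_\sigma$. Each $f'$ as above defines a section $b_{f'}$ of
$U_\sigma\to\sigma$, and all these sections agree over $0$. We have
$b_{f'}=b_f$ only if $f'=f\circ g$, where $g$ is an automorphism of $S$ over
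$\PP^1$ that fixes $\sigma\cup F$ pointwise. These automorphisms form a group
of dimension $k$. Therefore $b_f$ moves in a nonconstant family of sections
with a fixed point.

By Mori's bend-and-break lemma, $b_f$ degenerates to a cycle $b'+R$. Here $b'$
is a section, and $R\neq0$ is an effective $1$-cycle contained in fibers of
$U_\sigma\to\sigma$. Consider the divisor class $\lambda=\pi_*\mu^*(A^2)$. Its
degree on a curve is the degree of $A^2$ on the corresponding ruled surface.
Each component of $R$ parametrizes infinitely many curves through one point of
$X$, and these sweep out a surface. So $\lambda\cdot R>0$.

Thus the Hirzebruch surface $S'\to X$ defined by $b'$ satisfies
$A^2\cdot S'<A^2\cdot S$. Its fibers have class $C$, and it has a section of
class $f_*\sigma$, which is linearly independent of $C$. This contradicts the
minimality of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
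Since curves of class $C$ cover $X$, we have $-K_X\cdot C\geq2$. The space
$N_1(X)$ is spanned by rational curves \cite{TZ14}. Any rational curve can be
smoothed to a free one after attaching suitable very free curves
\cite[II.7]{Kol96}. So $N_1(X)$ is spanned by free rational curves, and we can
choose a free curve $g\colon\PP^1\to X$ whose class is not proportional to
$C$. We may assume that it passes through a general point.

By \eqref{eq:AC}, the general fiber of the given component of
$\overline M_{0,1}(X,C)$ over $X$ is rationally connected. By \cite{GHS03},
$g$ lifts to this component. The lift defines a morphism of the kind
considered in Proposition~\ref{prop:bb}. Choose one, $f\colon S\to X$, that
minimizes the nonnegative integer $A^2\cdot S$. Since $f_*$ is injective, the
image of $f$ is a surface, and so $\ch_2(X)\cdot S>0$. The theorem now follows
from Proposition~\ref{prop:bb}.
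\end{proof}

\begin{corollary}\label{cor:free}
Let $X$ be a rationally connected projective manifold with $\ch_2(X)>0$.
Assume that there is an unsplit class $C$ such that every rational curve of
class $C$ is free. Then $\rho(X)=1$.
\end{corollary}

\begin{proof}
The morphism $\overline M_{0,1}(X,C)\to X$ is smooth and proper. Since $X$ is
simply connected, each component of its source has connected fibers. The
restriction of $\Omega_X$ to a free curve has no subsheaf of positive degree,
so the surface in Theorem~\ref{thm:obstruction} cannot exist.
\end{proof}

\section{Step 1: Toric manifolds}\label{sec:toric}

\begin{proposition}\label{prop:toric}
Let $Y$ be a smooth projective toric variety of dimension $r\geq2$ other than
$\PP^r$. Then $Y$ contains a surface $S$ with $\ch_2(Y)\cdot S\leq0$.
\end{proposition}

\begin{proof}
Let $N$ be the lattice of one-parameter subgroups. By
\cite[Proposition~3.2]{Bat91}, the fan has primitive ray generators
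$x_0,\dots,x_m$, with $m\geq1$, such that
\[
  x_0+\dots+x_m=0
\]
and every proper subset spans a cone. Since $Y\not\cong\PP^r$, we have $m<r$.
Let $E_0,\dots,E_m$ be the corresponding divisors, and set
\[
  V_j=\bigcap_{k\neq j}E_k,\qquad
  V_{ij}=\bigcap_{k\neq i,j}E_k\quad(i\neq j),
\]
where $V_{ij}=Y$ if $m=1$. Each $V_j$ is a toric manifold with lattice
$N'=N/\sum\ZZ x_k$, and it is disjoint from $E_j$. Fix a primitive vector
$u\in N'$. Let $s_j\to V_j$ be the normalization of the closure of the
corresponding one-parameter subgroup.

\emph{The surfaces.} In the lattice of $V_{ij}$ we have $x_j=-x_i$, and the
quotient by $\ZZ x_i$ is $N'$. The preimage of $\ZZ u$ defines a
two-dimensional subtorus of $V_{ij}$. Let $S_{ij}$ be the normalization of its
closure. This toric surface is fibered over $\PP^1$, and its horizontal
invariant curves are the two sections $s_i$ and $s_j$. An invariant
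neighborhood of $V_j$ in $V_{ij}$ is the total space of a line bundle over
$V_j$, with zero section cut out by $E_i$. Over this neighborhood, $S_{ij}$ is
the pullback of the line bundle to $s_j$. Therefore
\begin{equation}\label{eq:section}
  E_i|_{S_{ij}}=s_j .
\end{equation}
A general fiber $F$ of $S_{ij}$ has degree $1$ on $E_i$ and $E_j$, and it
misses the invariant divisors other than $E_0,\dots,E_m$. The relation
$\sum_k(E_k\cdot F)x_k=0$ then gives $E_k\cdot F=1$ for all $k$.

\emph{The choice of $j$.} Let $A$ be ample on $Y$. Choose $j$ with
$A\cdot s_j$ minimal, and set $a_k=E_k\cdot s_j$. Then $a_j=0$. We claim that
$a_i\leq0$ for all $i\neq j$. By \eqref{eq:section}, $a_i$ is the
self-intersection of $s_j$ on $S_{ij}$. If it is positive, then
$s_j-\varepsilon F$ is big for a small rational $\varepsilon>0$. Hence it is
$\QQ$-linearly equivalent to an effective invariant divisor:
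\[
  s_j-\varepsilon F\sim_\QQ\alpha s_i+\beta s_j+R,\qquad
  \alpha,\beta\geq0,\quad \alpha+\beta=1,\quad R\geq0\text{ vertical}.
\]
Intersecting with $A$ gives
$A\cdot s_j>\alpha\,A\cdot s_i+\beta\,A\cdot s_j\geq A\cdot s_j$. This
contradiction proves the claim.

\emph{The choice of $i$.} Choose $i\neq j$ with $a_i$ maximal, and compute on
$S=S_{ij}$. By \eqref{eq:hodge}, every invariant divisor other than the $E_k$
has nonpositive square. Likewise $(E_k-s_j)^2\leq0$, that is,
$E_k^2\leq2a_k-a_i$. By \eqref{eq:logch},
\[
  2\ch_2(Y)\cdot S\leq\sum_{k=0}^m(2a_k-a_i)
  \leq2m\,a_i-(m+1)a_i=(m-1)a_i\leq0 .\qedhere
\]
\end{proof}

\section{Step 2: Toric subvarieties of a toroidal variety}\label{sec:flats}

Knop showed that the general fibers of the logarithmic moment map have toric
components \cite[p.~265]{Kno94}; see also the introduction of \cite{Bri09}.
We go through the construction, because we need the boundary and the normal
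bundle of these fibers.

\begin{proposition}\label{prop:flat}
Let $X$ be a smooth projective toroidal spherical variety of rank $r$, with
boundary $D$. There is a smooth projective toric subvariety $Y\subset X$ of
dimension $r$ such that:
\begin{enumerate}
\item $Y$ is transverse to every stratum of $D$, and $D\cap Y$ is the toric
boundary of $Y$;
\item $\ch_2(X)|_Y=\ch_2(Y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p\colon\mathbf T\to X$ be the total space of $\Omega_X(\log D)$, and set
$\Theta=T_{\mathbf T}(-\log p^*D)$. By \ref{T1}, $\mathbf T$ is a closed
subvariety of $X\times\fg^*$. The second projection is a proper surjective
morphism $\Phi\colon\mathbf T\to M$. Over the open orbit it is the usual
moment map.

Choose a general point $\xi\in M$. Then $M$ is smooth at $\xi$, and $\xi$ is a
regular value of the restriction of $\Phi$ to every stratum of
$(\mathbf T,p^*D)$. Let $Y$ be a connected component of $\Phi^{-1}(\xi)$. It
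is smooth, projective, transverse to the strata, and embedded in $X$ by $p$.
By \ref{T3}, it has dimension $r$. Writing $D_Y=D\cap Y$, we have an exact
sequence
\begin{equation}\label{eq:fiber}
  0\longrightarrow T_Y(-\log D_Y)\longrightarrow\Theta|_Y
  \xrightarrow{\ d\Phi\ }T_\xi M\otimes\cO_Y\longrightarrow0 .
\end{equation}

We claim that $T_Y(-\log D_Y)$ is trivial. The symplectic form on the
cotangent bundle of the open orbit extends to a nondegenerate form on
$\Theta$. With respect to this form, the action map $\fg\to\Theta_y$ is, up to
sign, the transpose of $d\Phi\colon\Theta_y\to\fg^*$. Indeed, this is the
defining property of the moment map over the open orbit, and it extends by
continuity. So for every $y\in Y$, the kernel of $\fg\to\Theta_y$ is the same
subspace $\fn=(T_\xi M)^\perp$.

Since $T_\xi M$ contains the tangent space to the orbit of $\xi$, the subspace
$\fn$ lies in the Lie algebra $\fg_\xi$ of the stabilizer $G_\xi$. By
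\ref{T3},
\[
  \dim\fg_\xi/\fn=(2n-r)-(2n-2r)=r .
\]
The identity component of $G_\xi$ preserves $Y$. Therefore
$(\fg_\xi/\fn)\otimes\cO_Y\to T_Y(-\log D_Y)$ is a map of vector bundles of
rank $r$ that is injective on every fiber. This proves the claim.

A projective manifold with trivial logarithmic tangent bundle is an
equivariant compactification of a semiabelian variety, with the given divisor
as its boundary (\cite{Win04}, \cite[Theorem~2.5.1]{Bri07}). Here a connected
linear group acts on $Y$ with a dense orbit, so the Albanese variety of $Y$ is
trivial and the semiabelian variety is a torus. This proves (1).

By \eqref{eq:fiber}, $\Theta|_Y$ is an extension of trivial bundles. On the
other hand, there is an exact sequence
\[
  0\longrightarrow p^*\cT^\vee\longrightarrow\Theta\longrightarrow
  p^*\cT\longrightarrow0 .
\]
Since $\ch_2(\cT^\vee)=\ch_2(\cT)$, we obtain
$2\ch_2(\cT)|_Y=\ch_2(\Theta|_Y)=0$. By transversality, each $D_i|_Y$ is
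smooth, so it is a disjoint union of invariant prime divisors of $Y$. Each
invariant prime divisor of $Y$ occurs for exactly one $i$. Applying
\eqref{eq:logch} to $X$ and to $Y$, we get
\[
  \ch_2(X)|_Y=\tfrac12\sum_i(D_i|_Y)^2=\ch_2(Y).\qedhere
\]
\end{proof}

\begin{example}
The variety $X$ of complete conics is the blowup of $\PP^5$ along the Veronese
surface. It is toroidal of rank $2$. The surface $Y$ is the strict transform
of the plane of diagonal conics, a del Pezzo surface of degree $6$, and
$\ch_2(Y)=-3$. The plane meets the Veronese surface in three points, and the
blowup formula \cite[Lemma~5.1]{dJS06} gives the same value:
$\ch_2(X)\cdot Y=3-3\cdot2=-3$.
\end{example}

\section{Step 3: Classification in the toroidal case}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:toroidal}]
Let $r$ be the rank of $X$. Spherical varieties are rational, so $X$ is
rationally connected. We start with an observation. Suppose that $r\geq1$ and
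that the fan of $X$ is complete with $r+1$ rays. By \ref{T2}, $X$ is a
$\PP^r$-bundle over a flag variety. If the base had positive dimension, it
would contain a rational curve, and $X$ would contain a surface with
$\ch_2(X)\cdot S\leq0$ (\cite[\S4]{dJS06}, \cite[Theorem~1.4]{ABC26}). So in
this situation $X\cong\PP^r$.

\paragraph{First case: $r\geq2$.}
The toric manifold $Y$ of Proposition~\ref{prop:flat} has $\ch_2(Y)>0$. By
Proposition~\ref{prop:toric}, $Y\cong\PP^r$. Any two coordinate hyperplanes of
$Y$ meet, while each $D_i\cap Y$ is smooth. So the $r+1$ hyperplanes are cut
out by distinct components $D_0,\dots,D_r$ of $D$, and any $r$ of these have a
common point.

By \ref{T2}, we obtain $r+1$ cones of dimension $r$ in the fan of $X$. Each
facet of one of them is also a facet of another. Their union therefore has no
boundary, and it equals $\RR^r$. So the fan is complete with $r+1$ rays, and
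$X\cong\PP^r$.

\paragraph{Second case: $r=0$.}
Here $X$ is a flag variety. The class of a Schubert line is unsplit, and all
rational curves on $X$ are free. By Corollary~\ref{cor:free}, $\rho(X)=1$.

\paragraph{Third case: $r=1$.}
Since $\dim X\geq2$, the initial observation shows that the fan is not
complete. So it has a single ray, and $D$ is a single closed orbit. Choose an
extremal ray of $\overline{\mathrm{NE}}(X)$ on which $D$ is positive. Since
$-K_X=c_1(\cT)+D$ and $\cT$ is globally generated, this ray is
$K_X$-negative. By the cone theorem it contains rational curves. The class $C$
of one of minimal degree is unsplit.

Let $\Gamma$ be a rational curve of class $C$. If $\Gamma\not\subset D$, then
$T_X$ is generically generated by global sections along $\Gamma$, so $\Gamma$
is free. If $\Gamma\subset D$, then $T_X|_\Gamma$ is an extension of the
positive line bundle $\cO(D)|_\Gamma$ by the globally generated bundle
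$T_D|_\Gamma$, so $\Gamma$ is again free. By Corollary~\ref{cor:free},
$\rho(X)=1$.

Now $\cO_D(D)$ is an ample line bundle on a flag variety, so it is globally
generated. By \eqref{eq:logseq}, \ref{T1} and \ref{T4}, so is $T_X$. Hence $X$
is homogeneous. Being rational, it is a flag variety.
\end{proof}

\section{Complete intersections in flag bundles}\label{sec:ci}

To apply Theorem~\ref{thm:obstruction}, we need an unsplit class with a
connected family through a general point. We first exclude free curves of
anticanonical degree $2$, on any manifold with $\ch_2>0$.

\begin{lemma}\label{lem:two}
A projective manifold $X$ with $\ch_2(X)>0$ contains no free rational curve of
anticanonical degree $2$.
\end{lemma}

\begin{proof}
Let $n=\dim X$. On such a curve, $T_X$ splits as
$\cO(2)\oplus\cO^{n-1}$. So the curve is immersed, and it moves in a family of
dimension $n-1\geq1$. Take a nonconstant family of stable maps of genus $0$
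over a smooth projective curve, whose general member is of this kind. Let $S$
be the minimal resolution of its total space, $f\colon S\to X$ the induced
generically finite morphism, and $\omega$ the relative canonical divisor.

The fibers of $S$ are reduced nodal trees, so $\omega^2\leq0$. A component of
a fiber that is contracted by $f$ contains at least two nodes, so $\omega$ has
nonnegative degree on it. The differential gives a map
$\cO_S(-\omega)\to f^*T_X$. Its saturation is $\cL=\cO_S(E-\omega)$, where
$E\geq0$ is supported on contracted components of fibers. By \eqref{eq:hodge},
\[
  \cL^2=\omega^2-2\,\omega\cdot E+E^2\leq0 .
\]
The quotient $f^*T_X/\cL$ is torsion free and trivial on the generic fiber. So
it has a filtration with graded pieces $\cM\otimes I_W$, where $\cM$ is a line
bundle of degree $0$ on the general fiber and $W$ is finite. Each piece has
$\ch_2=\frac12\cM^2-\operatorname{length}W\leq0$, again by \eqref{eq:hodge}.
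Adding up gives $\ch_2(X)\cdot S\leq0$, a contradiction.
\end{proof}

The next proof counts equations, as in Tsen's theorem, on Drinfeld's space of
based quasi-maps. It uses Grothendieck's connectedness theorem
\cite[XIII, Th\'eor\`eme~2.1]{Gro68}: if $R$ is a complete noetherian local
domain of dimension $N$ and $g_1,\dots,g_t$ lie in its maximal ideal, then
$\Spec R/(g_1,\dots,g_t)$ remains connected after removing any closed subset
of dimension less than $N-t-1$.

\begin{proposition}\label{prop:lines}
Let $W$ be a flag variety, and let $Y$ be a connected component of a smooth
complete intersection of divisors $H_1,\dots,H_c$ on $W$. Assume that $Y$ is
Fano of positive dimension. Let $x\in Y$. Let $\beta\in H_2(W,\ZZ)$ be the
class of a rational curve in $Y$ through $x$ whose anticanonical degree
\[
  e=\Big(-K_W-\sum H_j\Big)\cdot\beta
\]
is minimal. If $e\geq3$, then $\beta$ is the class of a Schubert line, and the
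space $H_x$ of $1$-pointed stable maps of genus $0$ and class $\beta$ to $Y$,
with marked point at $x$, is connected.
\end{proposition}

\begin{proof}
By the minimality of $e$, every member of the projective scheme $H_x$ has
domain $\PP^1$ and is birational onto its image. Fix a connected component
$H\subset H_x$.

\emph{The cone.} Embed $W$ in the space of lines of a vector space $V$. Let
$k$ be the degree of $\beta$, and choose a vector $v\in V$ representing $x$. A
morphism $\PP^1\to W$ of class $\beta$ that sends $(1:0)$ to $x$ is given by a
unique $V$-valued form
\[
  p(s,z)=s^kv+s^{k-1}z\,v_1+\dots+z^kv_k .
\]
Let $\cC^\circ\subset V^k$ be the set of these forms, and let $\cC$ be its
closure. Then $\cC^\circ$ is the open subset of $\cC$ consisting of forms
without zeros on $\PP^1$. The space of morphisms $\PP^1\to W$ of class $\beta$
is irreducible \cite{Tho98,KP01}, and the stabilizer of $x$ is connected. So
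$\cC$ is irreducible, of dimension $-K_W\cdot\beta$. Rescaling $z$ contracts
$\cC$ to the point $s^kv$. The coordinate ring of $\cC$ is thus a positively
graded domain, and its completion at this point is a domain.

\emph{The equations.} After common factors are removed, each $p\in\cC$ defines
a possibly constant morphism $\bar p\colon\PP^1\to W$ with $\bar p(1:0)=x$. If
$\beta'$ is its class, then $\beta-\beta'$ is effective or zero. As $H_j$ is
nef, $H_j\cdot\beta'\leq H_j\cdot\beta$. Let $h_j$ be a local equation of
$H_j$ at $x$. The Taylor coefficients of $h_j(\bar p(1:z))$ at $z=0$ are
regular functions on $\cC$. The image of $\bar p$ lies in $H_j$ if and only if
the coefficients of $z,\dots,z^{H_j\cdot\beta}$ vanish. Therefore
\[
  \cC_Y=\{p\in\cC\mid \bar p(\PP^1)\subset Y\}
\]
is cut out in $\cC$ by $\sum H_j\cdot\beta$ homogeneous equations. Each of its
components contains $s^kv$ and has dimension at least $e$. Consider the curve
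\[
  \Lambda=\{(s+bz)^kv\mid b\in\CC\}.
\]
Since $1<e-1$, Grothendieck's theorem shows that $\cC_Y\setminus\Lambda$ is
connected.

\emph{The component given by $H$.} Let $\cC_H\subset\cC_Y\cap\cC^\circ$ be the
set of parametrizations of members of $H$. It is open in $\cC_Y$. We claim
that its closure lies in $\cC_H\cup\Lambda$. Since $H$ is compact, there is a
compact set $K\subset\cC_H$ such that each element of $\cC_H$ has the form
$p(s+bz,az)$, with $p\in K$, $a\neq0$ and $b\in\CC$. The forms in $K$ have no
zeros on $\PP^1$, so there is a constant $\gamma>0$ with
$|p(w)|\geq\gamma|w|^k$ for all $p\in K$ and $w\in\CC^2$.

Suppose that a sequence $p_\nu(s+b_\nu z,a_\nu z)$ converges. Evaluating at
$(0,1)$ shows that $(b_\nu,a_\nu)$ is bounded. After passing to a subsequence,
$(p_\nu,b_\nu,a_\nu)$ tends to some $(p,b,a)$. The limit $p(s+bz,az)$ lies in
$\cC_H$ if $a\neq0$, and in $\Lambda$ if $a=0$. This proves the claim. Hence
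$\cC_H$ is open and closed in $\cC_Y\setminus\Lambda$, and so
\begin{equation}\label{eq:cone}
  \cC_Y\setminus\Lambda=\cC_H .
\end{equation}
In particular, $H_x=H$ is connected.

\emph{The class $\beta$.} Suppose that $\beta=\beta_1+\beta_2$, where the
$\beta_i$ are nonzero effective classes of degrees $k_i$. As $W$ is a flag
variety, each $\beta_i$ is represented by a morphism $\PP^1\to W$ through $x$.
Blow up $\PP^1\times\mathbb A^1$ at two points $s+b_iz=0$ of the fiber over
$0$, with $b_1\neq b_2$. Map the new central fiber to $W$ by contracting its
middle component to $x$ and using the two morphisms on the exceptional curves.

Since $T_W$ is globally generated, this map extends over an \'etale
neighborhood of $0\in\mathbb A^1$, with the section $(1:0)$ sent to $x$
\cite[II.7]{Kol96}. We get a curve in $\cC^\circ$ whose limit is
\[
  (s+b_1z)^{k_1}(s+b_2z)^{k_2}\,v .
\]
This form defines a constant morphism, so it lies in $\cC_Y$. It lies neither
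in $\Lambda$ nor in $\cC^\circ$, which contradicts \eqref{eq:cone}. So $\beta$
is indecomposable, that is, it is the class of a Schubert line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
Let $H_1,\dots,H_c$ be the nef divisors cutting out $X$. Take a very general
point $x\in X$. Let $W$ be the fiber of $Z\to B$ through $x$, and let $Y$ be
the connected component of $X\cap W$ containing $x$. By generic smoothness,
$X\cap W$ is a smooth complete intersection in $W$. By adjunction, $Y$ is Fano,
and it has positive dimension.

Take a rational curve in $Y$ through $x$ of minimal anticanonical degree $e$,
and let $C\in N_1(X)$ be its class. The curve is free in $X$, because $x$ is
very general. By Lemma~\ref{lem:two}, $e\geq3$. By
Proposition~\ref{prop:lines}, it is a line in $W$.

Every divisor class on a fiber of a flag bundle extends to a $\QQ$-divisor
class on $Z$. Hence an effective $1$-cycle of class $C$ on $X$ is a single
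line in a fiber of $Z\to B$, of the same class as the one we chose. So $C$ is
unsplit. By Proposition~\ref{prop:lines}, the fiber of
$\overline M_{0,1}(X,C)\to X$ over the very general point $x$ is nonempty and
connected.

Suppose that $\rho(X)\geq2$. Theorem~\ref{thm:obstruction} gives a morphism
$f\colon S\to X$ from a Hirzebruch surface with fibers of class $C$, and an
ample line bundle $\cA$ on $S$ with
$H^0(S,f^*\Omega_X\otimes\cA^{-1})\neq0$. The conormal sequence of
$X\subset Z$ gives an exact sequence
\[
  H^0(S,f^*\Omega_Z\otimes\cA^{-1})\longrightarrow
  H^0(S,f^*\Omega_X\otimes\cA^{-1})\longrightarrow
  \bigoplus_jH^1\big(S,\cA^{-1}(-f^*H_j)\big).
\]
The first group vanishes, because $T_Z$ is nef on lines in the fibers of
$Z\to B$. The last one vanishes by Kodaira's theorem, because the $H_j$ are
nef. This contradiction shows that $\rho(X)=1$. Since $X\to B$ is surjective
and contracts $C$, the base $B$ is a point.

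Now $Z$ is a flag variety. Consider the projection of $Z$ that contracts the
lines found above. Its fibers are flag varieties of Picard number one, and $X$
lies in one of them, say $Z'$, of codimension $t$. Each $H_j$ restricts to an
ample or a trivial class on $Z'$. Let $c_0$ be the number of trivial ones.
The corresponding equations vanish identically on $Z'$, so the remaining
$c-c_0$ equations cut out $X$ in $Z'$. Hence $c-t\leq c-c_0$.

On the other hand, there is a surjection
\[
  N_{X/Z}=\bigoplus_j\cO_X(H_j)\longrightarrow N_{Z'/Z}|_X=\cO_X^{\oplus t}.
\]
It vanishes on the ample summands, so $c_0\geq t$. Therefore $c_0=t$, and $X$
is a complete intersection in $Z'$.
\end{proof}

\section{Appendix: Towards the general case}\label{sec:appendix}

We end with the three points at which our arguments fall short of
Question~\ref{question}.
\begin{itemize}
\item Step 2 relies on the properness of the logarithmic moment map, which
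comes from \ref{T1}. This is not available for spherical varieties that are
not toroidal.
\item Theorem~\ref{thm:obstruction} needs an unsplit class. In general, a
minimal dominating family is only known to be proper through a general point,
and reducible fibers change the count in Proposition~\ref{prop:bb}.
\item The ample subsheaf in Theorem~\ref{thm:obstruction} can exist on a Fano
manifold. The next example shows that it already does so on a hypersurface in
a projective bundle whose class is not nef.
\end{itemize}

\begin{example}
Let $N\geq s\geq\delta\geq3$. Let $Z\to\PP^N$ be the toric
$\PP^{s+1}$-bundle with Cox coordinates
\[
  t_0,\dots,t_N,\qquad x,\qquad y_1,\dots,y_s,\qquad w
\]
of classes $L$, $H$, $H-L$ and $H-\delta L$, respectively. For general forms
$g$ of degree $\delta$ and $q$ of degree $\delta^2-\delta$, the hypersurface
\[
  X=\{x^{\delta-1}w+g(y)+w^\delta q(t)=0\}
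\]
is smooth. It is Fano, since $-K_X=(s+2-\delta)H+(N+1-s)L$.

Choose the coordinates $y$ so that $g$ vanishes at $(1,0,\dots,0)$, with
differential $dy_2$ there. Over a line in $\PP^N$, the equations
$w=y_2=\dots=y_s=0$ define a surface $S\cong\mathbb F_1$ in $X$, ruled by
lines. Along $S$, the differential of the equation of $X$ is
$x^{\delta-1}dw+y_1^{\delta-1}dy_2$. So $dw$ and $dy_2$ generate a line
subbundle of $\Omega_X|_S$ of class $(\delta-2)H+L$, which is ample.

Still, $X$ is not 2-Fano. We have $2\ch_2(X)\cdot S=(\delta-1)^2+1-s$, while
$2\ch_2(X)$ restricts to $(s+2-\delta^2)H^2$ on the fibers of $X\to\PP^N$. The
two integers add up to $4-2\delta<0$. Here the failure is detected by
comparing two different surfaces, and we have no general version of this
comparison.
\end{example}

\begin{thebibliography}{ABC+26}\footnotesize

\bibitem[ABC+22]{ABC22} C.~Araujo, R.~Beheshti, A.-M.~Castravet, K.~Jabbusch,
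S.~Makarova, E.~Mazzon, L.~Taylor, N.~Viswanathan, \emph{Higher Fano
manifolds}, Rev. Un. Mat. Argentina 64 (2022); arXiv:2110.02339.

\bibitem[ABC+23]{ABC23} C.~Araujo, R.~Beheshti, A.-M.~Castravet, K.~Jabbusch,
S.~Makarova, E.~Mazzon, N.~Viswanathan, \emph{The minimal projective bundle
dimension and toric 2-Fano manifolds}, Trans. Amer. Math. Soc. 377 (2024).

\bibitem[ABC+26]{ABC26} C.~Araujo, R.~Beheshti, A.-M.~Castravet, K.~Jabbusch,
S.~Makarova, E.~Mazzon, N.~Viswanathan, \emph{Birational $\PP^2$-bundle
structures and toric 2-Fano manifolds}, arXiv preprint, April 2026.

\bibitem[AC12]{AC12} C.~Araujo, A.-M.~Castravet, \emph{Polarized minimal
families of rational curves and higher Fano manifolds}, Amer. J. Math. 134
(2012).

\bibitem[AC13]{AC13} C.~Araujo, A.-M.~Castravet, \emph{Classification of
2-Fano manifolds with high index}, Clay Math. Proc. 18 (2013);
arXiv:1206.1357.

\bibitem[AC24]{AC24} C.~Araujo, A.-M.~Castravet, \emph{Horospherical 2-Fano
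varieties}, arXiv:2312.12563.

\bibitem[Bat91]{Bat91} V.~Batyrev, \emph{On the classification of smooth
projective toric varieties}, Tohoku Math. J. 43 (1991).

\bibitem[BB96]{BB96} F.~Bien, M.~Brion, \emph{Automorphisms and local rigidity
of regular varieties}, Compositio Math. 104 (1996).

\bibitem[Bri07]{Bri07} M.~Brion, \emph{Log homogeneous varieties},
arXiv:math/0609669.

\bibitem[Bri09]{Bri09} M.~Brion, \emph{Vanishing theorems for Dolbeault
cohomology of log homogeneous varieties}, Tohoku Math. J. 61 (2009);
arXiv:0812.2658.

\bibitem[dJS06]{dJS06} A.~J.~de Jong, J.~Starr, \emph{A note on Fano manifolds
whose second Chern character is positive}, arXiv:math/0602644.

\bibitem[dJS07]{dJS07} A.~J.~de Jong, J.~Starr, \emph{Higher Fano manifolds
and rational surfaces}, Duke Math. J. 139 (2007).

\bibitem[GHS03]{GHS03} T.~Graber, J.~Harris, J.~Starr, \emph{Families of
rationally connected varieties}, J. Amer. Math. Soc. 16 (2003).

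\bibitem[Gro68]{Gro68} A.~Grothendieck, \emph{Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)},
North-Holland, 1968.

\bibitem[Kno90]{Kno90} F.~Knop, \emph{Weylgruppe und Momentabbildung}, Invent.
Math. 99 (1990).

\bibitem[Kno94]{Kno94} F.~Knop, \emph{A Harish-Chandra homomorphism for
reductive group actions}, Ann. of Math. 140 (1994).

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic
varieties}, Springer, 1996.

\bibitem[KP01]{KP01} B.~Kim, R.~Pandharipande, \emph{The connectedness of the
moduli space of maps to homogeneous spaces}, in Symplectic geometry and mirror
symmetry, World Scientific, 2001.

\bibitem[Mor79]{Mor79} S.~Mori, \emph{Projective manifolds with ample tangent
bundles}, Ann. of Math. 110 (1979).

\bibitem[SS20]{SS20} H.~Sato, Y.~Suyama, \emph{Remarks on toric manifolds
whose Chern characters are positive}, arXiv:1908.11201.

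\bibitem[SSS20]{SSS20} Y.~Sano, H.~Sato, Y.~Suyama, \emph{Toric Fano manifolds
of dimension at most eight with positive second Chern characters},
arXiv:2003.06548.

\bibitem[Tho98]{Tho98} J.~F.~Thomsen, \emph{Irreducibility of
$\overline M_{0,n}(G/P,\beta)$}, Internat. J. Math. 9 (1998).

\bibitem[Tim11]{Tim11} D.~Timashev, \emph{Homogeneous spaces and equivariant
embeddings}, Springer, 2011.

\bibitem[TZ14]{TZ14} Z.~Tian, H.~R.~Zong, \emph{One-cycles on rationally
connected varieties}, Compositio Math. 150 (2014).

\bibitem[Win04]{Win04} J.~Winkelmann, \emph{On manifolds with trivial
logarithmic tangent bundle}, Osaka J. Math. 41 (2004).

\end{thebibliography}
\end{document}
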